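\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,enumitem}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label={\rm(\roman*)}}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\hR}{\widehat{\mathbf{R}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Ddeg}{\mathcal{D}^{\mathrm{deg}}}
\newcommand{\DFdeg}{\mathcal{D}^{F,\mathrm{deg}}}
\newcommand{\Mat}{\mathcal{M}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
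\newcommand{\fm}{\mathfrak{m}}
\newcommand{\f}{\mathrm{f}}
\newcommand{\pb}{{}^{p}b}
\newcommand{\lW}{{}^{l}W}
\newcommand{\pW}{{}^{p}W}
\newcommand{\ul}{\underline}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\capp}{\mathrm{cap}}
\newcommand{\cupp}{\mathrm{cup}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[A self-similar Hecke category]{A self-similar Hecke category for affine Weyl groups in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W$ be the affine Weyl group of a root system of rank $r$, and let $p$ be a prime. Hazi categorified the matrix recursion $\xi:\ZZ W\to M_{p^r}(\ZZ W)$ by a functor from the Hecke category in characteristic $p$ to matrices over a second, different Hecke category. That functor cannot be iterated. We construct a monoidal category $\cE$ which has the same completion as the ungraded Hecke category and whose indecomposable objects give the $p$-canonical basis, together with a faithful monoidal functor from $\cE$ to matrices over $\cE$ itself. Its powers categorify all powers of $\xi$, and identify localizations of $\cE$ with sums of $p^{nr}$ copies of $\cE$. In untwisted type there is no restriction on $p$. We also prove that no power $\xi^n$ with $n\geq2$ can be categorified on the usual Hecke category.
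\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{The Hecke category and matrix recursion}

Let $(W,S)$ be an affine Weyl group with $|S|=r+1$, and let $\Bbbk$ be a field of characteristic $p>0$. To a realization $V$ of $W$ over $\Bbbk$, Elias and Williamson \cite{EW} attach a graded monoidal category $\cD$, the diagrammatic Hecke category. Its indecomposable objects define the $p$-canonical basis \cite{JW}, which determines the characters of tilting modules for reductive groups \cite{RW}. We write $\Ddeg$ for the ungraded version of $\cD$, and $\{\pb_x:x\in W\}\subset\ZZ W$ for the $p$-canonical basis specialized at $v=1$.

The group $W$ is self-similar. Raising translations to the $p$th power defines an injective endomorphism $F$ whose image has index $p^r$. Thus $\ZZ W$ is free of rank $p^r$ over a copy of itself, and right multiplication gives the \emph{matrix recursion representation}
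\[
\xi:\ZZ W\longrightarrow M_{p^r}(\ZZ W).
\]
Applying $\xi$ repeatedly to matrix entries gives $\xi^n:\ZZ W\to M_{p^{nr}}(\ZZ W)$.

The main theorem of Hazi \cite{Haz} lifts $\xi$, for $p>2$ ($p>3$ in type $G_2$), to a faithful monoidal functor
\begin{equation}\label{eq:hazi}
\Ddeg\longrightarrow\Mat_{p^r}(\hat R\otimes\DFdeg).
\end{equation}
Here $\Mat$ denotes a category of matrices, $\hat R$ is a discrete valuation ring, and $\cD^F$ is the Hecke category of the $F$-twist of $V$. The resulting lower bound on the $p$-canonical basis can be iterated. Hazi points out that the functor cannot be, because $\cD$ and $\cD^F$ are different categories.

\subsection*{Main results}

We give a categorification of $\xi$ with the same category on both sides. Throughout, $W$ comes from an affine Cartan matrix with twisting number $k\in\{1,2,3\}$, and we assume only that $p\nmid k$. This covers all cases treated in \cite{Haz}. Since every affine Weyl group has an untwisted Cartan matrix, it also covers every pair $(W,p)$. The realization $V$ is specified in \S\ref{sec:roots}; for odd $p$ it is the one used in \cite{Haz}. Extension of scalars for categories always includes passing to the additive Karoubi envelope.

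\begin{mainthm}\label{thm:A}
There exist a local domain $\bR\supset\Bbbk$ and an additive monoidal category $\cE$, with $\End(\one)=\bR$ and with $\Hom$-spaces free of finite rank over $\bR$, which have the following properties.
\begin{enumerate}
\item The completion $\hR$ is a regular local ring containing $\Sym(V)$, in which any basis of $V$ is a regular system of parameters. There is a monoidal equivalence $\hR\otimes\cE\simeq\hR\otimes\Ddeg$.
\item The category $\cE$ is Krull--Schmidt. Its split Grothendieck ring is $\ZZ W$, and the classes of its indecomposable objects are the elements $\pb_x$.
\item There is a faithful monoidal functor
\[
\Psi:\cE\longrightarrow\Mat_{p^r}(\cE)
\]
inducing $\xi$. For every $n\geq1$ the iterate $\Psi^n:\cE\to\Mat_{p^{nr}}(\cE)$ is faithful and monoidal, and induces $\xi^n$.
\item Each row of $\Psi^n$ is a localization: for some prime ideal $\fq$ of $\bR$, it induces an equivalence of additive categories $\bR_\fq\otimes\cE\simeq\cE^{\oplus p^{nr}}$.
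\end{enumerate}
\end{mainthm}

By (i), the categories $\cE$ and $\Ddeg$ agree to all orders at the origin, after an extension of the ground field. It is natural to ask whether $\Ddeg$ could serve as the source in (iii) if we allowed a better choice of target. It cannot.

\begin{mainthm}\label{thm:B}
Let $\cN$ be any Krull--Schmidt monoidal category with split Grothendieck ring $\ZZ W$, in which $1$ and the elements $1+s$ for $s\in S$ are classes of indecomposable objects. If $n\geq2$, then no additive monoidal functor $\Ddeg\to\Mat_{p^{nr}}(\cN)$ induces $\xi^n$.
\end{mainthm}

For $n=1$, the construction behind Theorem~\ref{thm:A} does apply to $\Ddeg$. It gives a functor as in \eqref{eq:hazi} for every $p\nmid k$, over a smaller ring than $\hat R$ (Corollary~\ref{cor:onestep}).

The obstruction in Theorem~\ref{thm:B} comes from the null root $\delta$. Roots which differ by $p\delta$ have the same image in $V$, whereas a categorification of $\xi^2$ has to tell them apart. We therefore add roots using a formal group law, and let the height of this law tend to infinity. The element representing $p\delta$ is then non-zero, but vanishes to infinite order. The loci where $\delta$ has order $1,p,p^2,\dots$ give a descending chain of prime ideals, and $F$ shifts this chain. Inverting $F$ produces a local ring $\bR$ which is isomorphic to a proper localization of itself, and this isomorphism induces $\Psi$. The ring $\bR$ is not Noetherian, and we show that this is forced (Corollary~\ref{cor:nonnoeth}). As in \cite{Haz}, all of our functors are ungraded.

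\subsection*{Tilting modules}

Let $\mathbf G$ be a simple, simply connected algebraic group in characteristic $p$, with indecomposable tilting modules $\mathsf T(\mu)$. Riche and Williamson \cite{RW} express $\ch\mathsf T(\mu)$ in terms of alcoves of size $p$ and $p$-Kazhdan--Lusztig polynomials. Let $\Theta_l(\mu)$ be the character given by the same formula, with the same polynomials but with alcoves of size $l$ (see \S\ref{sec:tilting}). Thus $\Theta_p(\mu)=\ch\mathsf T(\mu)$.

\begin{mainthm}\label{thm:C}
For every prime $p$, every dominant weight $\mu$ and every $n\geq1$,
\[
\Theta_{p^n}(\mu)\in\sum_{\nu\text{ dominant}}\ZZ_{\geq0}\,\Theta_{p^{n+1}}(\nu).
\]
\end{mainthm}

For $n=1$, regular $\mu$, and $p$ at least the Coxeter number, this is the tilting character bound in \cite{Haz}. We include the general case as an application; it uses only the decategorification of $\Psi$ and the formula of \cite{RW}.

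\subsection*{Reflection subgroups and formal groups}

The idea of decomposing the Hecke category by inverting the roots outside a reflection subgroup is due to Hazi. Williamson \cite{Wil} recast it in terms of Abe's bimodules \cite{Abe1} and extended it to all ``good'' reflection subgroups; he also reports similar results of McDonnell. Our \S\ref{sec:construction} follows their method, and we do not claim the lower bound on the $p$-canonical basis (Corollary~\ref{cor:bound}) as new. Sandvik \cite{San} proves related comparisons for monodromic Hecke categories. Most recently, Elias and Hazi \cite{EH} constructed a matrix recursion functor from the exotic Hecke category of type $\widetilde A$ at a root of unity to matrices over the ordinary Hecke category in characteristic $0$. That functor is again a single step.

The rings $T_h$ in \S\ref{sec:ring} are the formal group algebras of Calm\`es, Petrov and Zainoulline \cite{CPZ}. Soergel bimodules and moment graph sheaves for non-additive formal group laws appear in \cite{DLZ,Ebe,Liu}. Lowering the height of a formal group to separate its torsion points is the principle behind transchromatic character theory \cite{Sta}, which Yang and Zhao \cite{YZ} used to construct Frobenius maps for quantum groups. Our chain of primes parallels the inclusions between invariant primes of equivariant Lazard rings found by Hausmann and Meier \cite{HM}.

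\section{Affine Weyl groups}

\subsection{Roots and realizations}\label{sec:roots}

Let $A=(a_{st})_{s,t\in S}$ be an indecomposable affine Cartan matrix with $|S|=r+1$, listed in \cite[Table Aff $k$]{Kac}. Write $W$ for its Weyl group, $\Phi\supset\Phi^+$ for its real and positive real roots, $\alpha_s$ for the simple roots, and $\delta$ for the smallest positive imaginary root. Let $\tilde s$ be the vertex numbered $0$ in \cite{Kac}, except in type $A_{2r}^{(2)}$, where we take the vertex numbered $r$. The set $S_\f=S\setminus\{\tilde s\}$ determines a finite root system $\Phi_\f$ with Weyl group $W_\f$. We have $\ZZ\Phi=\ZZ\Phi_\f\oplus\ZZ\delta$, and $W$ is the semidirect product of $W_\f$ with a lattice of translations of rank $r$. By \cite[Proposition~6.3]{Kac},
\begin{equation}\label{eq:roots}
\Phi=\{\alpha+m\delta:\alpha\in\overline\Phi,\ m\in N_\alpha\}
\end{equation}
for a finite set $\Phi_\f\subseteq\overline\Phi\subset\ZZ\Phi_\f$. For $\alpha\in\Phi_\f$ the set $N_\alpha$ is $\ZZ$ or $k\ZZ$. Other elements $\alpha\in\overline\Phi$ occur only in type $A_{2r}^{(2)}$, and have $N_\alpha=1+2\ZZ$.

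Fix a prime $p\nmid k$ and a field $\Bbbk$ of characteristic $p$. If $p$ is odd, let $X_\f=\ZZ\Phi_\f$. If $p=2$, let $X_\f$ be the direct sum of $\ZZ\Phi_\f$ and the weight lattice of $\Phi_\f$, with finite coroots acting on both summands in the usual way. Set
\[
X=X_\f\oplus\ZZ\delta,\qquad V=\Bbbk\otimes X.
\]
For a root $\beta=\alpha+m\delta$, let $\beta^\vee$ be the functional on $X$ which kills $\delta$ and restricts to $\alpha^\vee$ on $X_\f$. The group $W$ acts faithfully on $X$ by $s_\beta(\mu)=\mu-\langle\beta^\vee,\mu\rangle\beta$. Every root is a primitive vector of $X$, and no coroot is divisible by $p$. Hence $V$ is a realization of $W$ which satisfies Demazure surjectivity.

\subsection{The Frobenius map}

Let $l$ be a power of $p$. Define $F_l:X\to X$ to be the identity on $X_\f$ and multiplication by $l$ on $\ZZ\delta$, and write $F=F_p$. Since $p\nmid k$, we have $lN_\alpha=N_\alpha\cap l\ZZ$, and so
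\begin{equation}\label{eq:FPhi}
F_l\Phi=\{\alpha+m\delta\in\Phi:l\mid m\}.
\end{equation}
Moreover $F_l\Phi^+\subseteq\Phi^+$. Conjugation by $F_l$ sends $s_\beta$ to $s_{F_l\beta}$. It therefore defines an injective endomorphism of $W$, also written $F_l$, which fixes $W_\f$ and raises translations to the $l$th power. Let
\[
\lW=\{w\in W:w^{-1}(F_l\Phi^+)\subseteq\Phi^+\}.
\]
These are the elements whose alcoves lie in the fundamental alcove of the affine reflection group $F_l(W)$. They form a set of representatives for the $l^r$ cosets in $F_l(W)\backslash W$. The ring homomorphism $\xi_l:\ZZ W\to M_{\lW}(\ZZ W)$ is defined by
\[
wb=\sum_{z\in\lW}F_l(\xi_l(b)_{w,z})\,z\qquad(w\in\lW,\ b\in\ZZ W).
\]
The map $(w',w)\mapsto F_l(w')w$ is a bijection ${}^{l'}W\times\lW\to{}^{ll'}W$. Under this bijection, applying $\xi_{l'}$ to the entries of $\xi_l$ gives $\xi_{ll'}$. Thus $\xi=\xi_p$ and $\xi^n=\xi_{p^n}$. The next lemma is essentially contained in \cite[\S1.2]{Haz}.

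\begin{lem}\label{lem:cosets}
Let $w\in\lW$ and $s\in S$.
\begin{enumerate}
\item If $w\alpha_s\notin F_l\Phi$, then $ws\in\lW$. This is the case whenever $ws<w$.
\item If $w\alpha_s\in F_l\Phi$, then $w\alpha_s=F_l\alpha_t$ for some $t\in S$, and $ws=F_l(t)w$.
\item Every $t\in S$ arises in {\rm(ii)} from some pair $(w,s)$.
\end{enumerate}
\end{lem}

\begin{proof}
If $w\alpha_s\notin F_l\Phi$, then $w^{-1}(F_l\Phi^+)$ lies in the $s$-stable set $\Phi^+\setminus\{\alpha_s\}$, so $ws\in\lW$. Suppose instead that $w\alpha_s=F_l\gamma$. The map $w^{-1}F_l$ preserves the signs of roots, so $\gamma$ is positive and $ws>w$. Writing $\gamma=\sum c_t\alpha_t$, we get $\alpha_s=\sum c_t\,w^{-1}F_l\alpha_t$. Comparing heights shows that $\gamma$ is simple. Finally, if some $t$ never arose, then all entries of all $\xi_l(x)$ would be supported on the subgroup generated by $S\setminus\{t\}$. This is impossible since $\xi_l(F_l(t))_{1,1}=t$.
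\end{proof}

\section{Soergel bimodules over root rings}

We need a version of Abe's category \cite{Abe1} over rings which are neither graded nor Noetherian. The goal of this section is to show that its $\Hom$-spaces commute with change of scalars.

\subsection{Construction}

\begin{defn}
A \emph{root ring} is an integral domain $R$ with an action of $W$ by ring automorphisms and with non-zero elements $a_\beta$ for $\beta\in\Phi$, such that
\begin{enumerate}[label={\rm(R\arabic*)}]
\item $w(a_\beta)=a_{w\beta}$ for all $w\in W$;
\item $s_\beta(f)\equiv f\pmod{a_\beta}$ for all $f\in R$;
\item $a_{-\beta}\equiv-a_\beta\pmod{a_\beta^2}$.
\end{enumerate}
A \emph{morphism} of root rings is a $W$-equivariant ring homomorphism which preserves each $a_\beta$. We write $a_s=a_{\alpha_s}$ and $Q=R[a_\beta^{-1}:\beta\in\Phi]$.
\end{defn}

By (R3), $a_{-\beta}$ is a unit multiple of $a_\beta$. The localization of a root ring at a $W$-stable prime is a root ring. The \emph{twist} $R^{F_l}$ is the root ring with the same underlying ring as $R$, with $w$ acting as $F_l(w)$, and with $a_{F_l\beta}$ in the role of $a_\beta$. The basic example of a root ring is $\Sym(V)$, with $a_\beta=1\otimes\beta$.

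Let $\cC(R)$ be the following category. An object is an $R$-bimodule $M$, finitely generated and projective on the left, together with a decomposition of left $Q$-modules
\[
Q\otimes_RM=\bigoplus_{x\in W}M^x,\qquad mf=x(f)m\quad(m\in M^x,\ f\in R).
\]
Morphisms are left $R$-linear maps which preserve the components $M^x$; they are automatically bimodule maps. This is an idempotent complete monoidal category under $\otimes_R$, with $(M\otimes N)^x=\bigoplus_{yz=x}M^y\otimes_QN^z$. We often write $MN$ for $M\otimes N$, and we regard $\Hom$-spaces as left $R$-modules. The \emph{character} $\ch M=\sum_x(\rk_QM^x)\,x\in\ZZ W$ is additive and multiplicative.

Let $R_x$ be the free left module of rank one, placed in component $x$. Then $R_xR_y=R_{xy}$. For $s\in S$ let
\[
B_s=\{(f_0,f_1)\in R\oplus R_s:f_0\equiv f_1\bmod a_s\}.
\]
This is a sub-bimodule by (R2), and it has left basis $(1,1)$, $(a_s,0)$. For any object $M$, the map $m\otimes(f_0,f_1)\mapsto(mf_0,mf_1)$ therefore identifies
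\begin{equation}\label{eq:MBs}
MB_s=\{(m_0,m_1)\in M\oplus M:m_0-m_1\in Ma_s\},
\end{equation}
where component $x$ of the second copy of $M$ is placed in component $xs$.

For an expression $\ul x=s_1\cdots s_m$, the \emph{Bott--Samelson bimodule} is $B_{\ul x}=B_{s_1}\cdots B_{s_m}$. By \eqref{eq:MBs} it is a module of functions $f:\{0,1\}^m\to R$, where the value at $e$ lies in component $\hat e=s_1^{e_1}\cdots s_m^{e_m}$. Tensor products are given by $(f\otimes g)(e,e')=f(e)\,\hat e(g(e'))$. Evaluation at $(1,\dots,1)$ is a morphism $\tau_{\ul x}:B_{\ul x}\to R_x$, and $\tau_{\ul x\,\ul y}=\tau_{\ul x}\otimes\tau_{\ul y}$.

\begin{defn}
The category $\cE(R)$ is the full subcategory of $\cC(R)$ formed by the summands of finite direct sums of Bott--Samelson bimodules.
\end{defn}

We will use the following one-color morphisms:
\begin{align*}
\eta&:R\to B_s, & \eta(1)&=(a_s,0),\\
\epsilon&:B_s\to R, & \epsilon(f)&=f(0),\\
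\Delta&:B_s\to B_sB_s, & \Delta(f)(i,j)&=f(i+j\bmod2),\\
\capp&:B_sB_s\to R, & \capp(f)&=(f(0,0)-f(1,1))/a_s,\\
\cupp&:R\to B_sB_s, & \cupp(1)&=c,
\end{align*}
where $c(0,0)=a_s$, $c(1,1)=-s(a_s)$ and $c(0,1)=c(1,0)=0$. They are well defined by \eqref{eq:MBs}. Indeed, for $\cupp$ we have $m_0-m_1=(1,1)a_s$. For $\Delta$, the difference $m_0-m_1$ is a left multiple of $(1,-a_s/s(a_s))a_s$, and $(1,-a_s/s(a_s))\in B_s$ by (R3). Direct substitution gives the two zigzag identities for $\capp$ and $\cupp$. We obtain natural left $R$-linear isomorphisms
\begin{equation}\label{eq:adj}
\Hom(MB_s,N)\cong\Hom(M,NB_s).
\end{equation}
We also have $\epsilon\circ\eta=a_s$ and
\begin{gather}
(\epsilon\otimes\id)\circ\Delta=\id,\qquad\capp\circ(\eta\otimes\id)=\epsilon,\label{eq:unit}\\
\id_{B_s}\otimes f-s(f)\otimes\id_{B_s}=\eta\circ\frac{f-s(f)}{a_s}\circ\epsilon\qquad(f\in R).\label{eq:forcing}
\end{gather}
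The morphism $\sigma=(\tau_s\otimes\id)\circ\Delta:B_s\to R_sB_s$ swaps the two coordinates, and is an isomorphism. Finally, for each $w\in W$ there is an exact sequence
\begin{equation}\label{eq:ses}
0\longrightarrow R_w\xrightarrow{\id\otimes\eta}R_wB_s\xrightarrow{\id\otimes\tau_s}R_{ws}\longrightarrow0,
\end{equation}
on which every functor $\Hom(N,-)$ is left exact.

\subsection{Braids}

\begin{defn}
A root ring is \emph{braided} if, for all $s\neq t$ with $m_{st}<\infty$, there is a morphism $b:B_{\ul x}\to B_{\ul y}$ with $\tau_{\ul y}\circ b=\tau_{\ul x}$. Here $\ul x=sts\cdots$ and $\ul y=tst\cdots$ have length $m_{st}$.
\end{defn}

\begin{thm}[Abe]\label{thm:abe}
The root rings $\Sym(V)$ and $\Sym(V)^F$ are braided. There are monoidal equivalences $\Ddeg\simeq\cE(\Sym(V))$ and $\DFdeg\simeq\cE(\Sym(V)^F)$ which are linear over $\Sym(V)$ and preserve Bott--Samelson objects.
\end{thm}

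This is \cite[Theorems~1.2 and~1.3]{Abe2}, which builds on \cite{Abe1}, with the grading forgotten. The hypotheses there are Demazure surjectivity and the vanishing of certain two-colored quantum binomial coefficients, which holds for realizations coming from root systems. Abe's bimodule $R\otimes_{R^s}R$ is identified with our $B_s$ by $f\otimes g\mapsto(fg,fs(g))$, and his braid morphisms preserve the constant function $1$.

For other root rings we have the following criterion, proved by the usual calculus of Demazure operators on a moment graph (cf.~\cite{DLZ}).

\begin{lem}\label{lem:GKM}
Suppose that for each $\beta\in\Phi$ the ideal $a_\beta R$ is prime and contains no $a_\gamma$ with $\gamma\neq\pm\beta$. Then $R$ is braided.
\end{lem}

\begin{proof}
Let $W'=\langle s,t\rangle$ be finite, with roots $\Phi'$ and longest element $w_0$. Let $Z$ be the $R$-module of functions $z:W'\to R$ such that $z(s_\beta w)\equiv z(w)\pmod{a_\beta}$ for all $w\in W'$ and $\beta\in\Phi'$. For $u\in\{s,t\}$ and $z\in Z$ set
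\[
z^u(w)=z(wu),\qquad(\partial_uz)(w)=\frac{z(w)-z(wu)}{w(a_u)}\in R.
\]
Clearly $z^u\in Z$, and we claim that $\partial_uz\in Z$. If $\beta\neq\pm w\alpha_u$, then the numerators at $w$ and $s_\beta w$ are congruent modulo $a_\beta$. So are the denominators, and these are non-zero in the domain $R/a_\beta R$. This gives the required congruence. If $\beta=w\alpha_u$, then
\[
(\partial_uz)(w)-(\partial_uz)(wu)=(z(w)-z(wu))(a_\beta^{-1}+a_{-\beta}^{-1}).
\]
The first factor lies in $a_\beta R$, and the second lies in $R$ by (R3). This proves the claim.

For an expression $\ul y$ in $s$ and $t$, put $z^*(e)=z(\hat e)$. Then $z^*\in B_{\ul y}$ for all $z\in Z$, by induction on the length of $\ul y$. Indeed, the function for $\ul yu$ is the pair $(z^*,(z^u)^*)$, and $z^*-(z^u)^*=(\partial_uz)^*a_u$, so \eqref{eq:MBs} applies.

Next we define maps $\pi_{\ul x}:B_{\ul x}\to Z$ of the form $\pi_{\ul x}(f)(w)=\sum_{\hat e=w}c_ef(e)$ with $c_e\in Q$. Let $\Pi$ be the product of the $a_\beta$ over the positive roots of $\Phi'$. For the empty expression, send $1$ to the function with value $\Pi$ at $1$ and $0$ elsewhere. Then set
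\[
\pi_{\ul xu}(f_0,f_1)(w)=\frac{\pi_{\ul x}(f_0)(w)-\pi_{\ul x}(f_1)(wu)}{w(a_u)}.
\]
If $f_0=f_1+ga_u$, this function equals $\partial_u\pi_{\ul x}(f_1)+\pi_{\ul x}(g)$, so it lies in $Z$.

Now let $\ul x=s_1\cdots s_m$ and $\ul y$ be the two reduced expressions for $w_0$. The coefficient $c=c_{(1,\dots,1)}$ in $\pi_{\ul x}$ is $\pm\Pi/\prod_is_1\cdots s_i(a_{s_i})$. The roots $s_1\cdots s_i\alpha_{s_i}$ are exactly the negative roots of $\Phi'$, so $c$ is a unit of $R$. We may take $b(f)=c^{-1}\pi_{\ul x}(f)^*$.
\end{proof}

\subsection{Change of scalars}

The next argument is a form of Libedinsky's light leaves induction \cite{Lib} which makes no use of a grading.

\begin{lem}\label{lem:lifting}
Let $R$ be braided, and let $N$ be a Bott--Samelson bimodule.
\begin{enumerate}
\item For each reduced expression $\ul w$, every morphism $N\to R_w$ factors through $\tau_{\ul w}$.
\item If $ws>w$, then $\Hom(N,-)$ is exact on \eqref{eq:ses}.
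\item If $ws>w$ and $\ul w$ is reduced, then every morphism $N\to R_wB_s$ factors through $\tau_{\ul w}\otimes\id:B_{\ul w}B_s\to R_wB_s$.
\end{enumerate}
\end{lem}

\begin{proof}
We first show that (i) for $N$ implies (ii) and (iii) for $N$. Since $\tau_{\ul ws}=(\id\otimes\tau_s)\circ(\tau_{\ul w}\otimes\id)$, statement (ii) is immediate. For (iii), given $g:N\to R_wB_s$, lift $(\id\otimes\tau_s)\circ g$ to $B_{\ul w}B_s$ and subtract the image of this lift from $g$. We may then assume that $g=(\id\otimes\eta)\circ g'$ for some $g':N\to R_w$. Lift $g'$ to $B_{\ul w}$ and compose with $\id\otimes\eta$.

We prove (i) by induction on the length of $N$. If $N=R$, then $\Hom(N,R_w)=0$ unless $w=1$, and there is nothing to prove. Suppose the lemma holds for $N$, and consider $NB_s$. Any two reduced expressions for an element are connected by braid moves, so it is enough to treat one reduced expression for each element. Thus it suffices to treat $\ul w$ and $\ul ws$, where $ws>w$. For $\ul w$, the adjunction \eqref{eq:adj} turns the claim into (iii) for $N$. For $\ul ws$, it turns the claim into the statement that every morphism $N\to R_{ws}B_s$ factors through $\tau_{\ul ws}\otimes\id$. This also follows from (iii), since
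\[
(\tau_{\ul ws}\otimes\id)\circ(\id\otimes\Delta)=(\id\otimes\sigma)\circ(\tau_{\ul w}\otimes\id)
\]
and $\sigma$ is invertible.
\end{proof}

Let $\theta:R\to R'$ be a morphism of root rings. The module $R_wB_{\ul x}$ has a left basis of functions whose non-zero values are monomials in the $a_\beta$, given by the same formulas for every root ring. So $R'\otimes_RR_wB_{\ul x}$ is the corresponding object over $R'$. A morphism between such objects is a matrix over $Q$, and we may apply $\theta$ to its entries. This respects tensor products, because $\theta$ is equivariant, and it preserves $\tau_{\ul x}$ and the one-color morphisms. We obtain a monoidal functor $\cE(R)\to\cE(R')$, written $M\mapsto M'$. If $R$ is braided, then so is $R'$.

\begin{prop}\label{prop:basechange}
Let $R$ be braided, and let $M,N$ be Bott--Samelson bimodules. Then $\Hom(N,M)$ is free of finite rank. For any morphism of root rings $R\to R'$, the map
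\[
R'\otimes_R\Hom(N,M)\longrightarrow\Hom(N',M')
\]
is an isomorphism. In particular $R'\otimes\cE(R)\simeq\cE(R')$.
\end{prop}

\begin{proof}
By \eqref{eq:adj} we may assume that $M=R$. We prove both claims for all the targets $R_w$ at once, by induction on the length of $N$. The case $N=R$ is clear. For the inductive step, $\Hom(NB_s,R_w)\cong\Hom(N,R_wB_s)$, and using $\sigma$ we may assume that $ws>w$. Lemma~\ref{lem:lifting}(ii) gives an exact sequence
\[
0\to\Hom(N,R_w)\to\Hom(N,R_wB_s)\to\Hom(N,R_{ws})\to0.
\]
The outer terms are free of finite rank, so the sequence splits and the middle term is free of finite rank. The same sequence is exact over $R'$, and the five lemma completes the proof.
\end{proof}

We use this equivalence to regard $R'\otimes\cE(R)$ as a monoidal category.

\section{The ring $\bR$}\label{sec:ring}

\subsection{Formal groups of large height}

Let $G$ be the universal $p$-typical formal group law, written in Araki's generators $v_1,v_2,\dots$, with coefficients reduced modulo $p$. We need two facts from \cite[Appendix A2.1--A2.2]{Rav}. First, the coefficients of $G(u,u')-u-u'$ are polynomials in the $v_i$ without constant term. Second,
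\[
[p](q)=v_1q^p+_Gv_2q^{p^2}+_G\cdots,
\]
where $[m]$ denotes multiplication by $m$ in $G$.

For $h\geq1$ let $P_h=\Bbbk[v_h,v_{h+1},\dots]$. We regard $G$ as a formal group law over $P_h$ by setting $v_1=\dots=v_{h-1}=0$. Over $P_h$ we have
\begin{equation}\label{eq:pseries}
[p](q)=q^{p^h}g_h(q),\qquad g_h(0)=v_h.
\end{equation}
Under the map $P_h\to P_{h+1}$ which kills $v_h$,
\begin{equation}\label{eq:transition}
g_h(q)\longmapsto q^{p^{h+1}-p^h}g_{h+1}(q).
\end{equation}
In particular, $[m](q)\neq0$ over every $P_h$ whenever $m\neq0$.

Fix a basis $\mu_1,\dots,\mu_d$ of $X_\f$, and let $T_h=P_h[[u_1,\dots,u_d,q]]$. For $\mu=\sum m_i\mu_i+m\delta\in X$ set
\[
a_\mu=[m_1](u_1)+_G\dots+_G[m_d](u_d)+_G[m](q).
\]
Then $a_{\mu+\nu}=a_\mu+_Ga_\nu$. Every endomorphism $g$ of $X$ induces a continuous $P_h$-algebra endomorphism of $T_h$ with $a_\mu\mapsto a_{g\mu}$, compatibly with composition. In particular, the elements $a_\mu$ attached to any basis of $X$ can serve as the power series variables. The group $W$ and the map $F$ act on $T_h$, and $F\circ w=F(w)\circ F$. The map $F$ substitutes $[p](q)$ for $q$, so it is injective. All of this structure passes to the direct limit
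\[
T=\varinjlim_hT_h
\]
along the maps which kill $v_h$.

\begin{lem}\label{lem:T}
The ring $T$ is a braided root ring. For each $N$ there is a $W$-equivariant isomorphism
\[
T/(u_1,\dots,u_d,q)^N\cong\Sym(V)/(V)^N
\]
sending $a_\mu$ to $1\otimes\mu$ for all $\mu\in X$.
\end{lem}

\begin{proof}
A direct limit of domains is a domain. Any non-zero $\mu\in X$ is a multiple $m\mu'$ of a primitive vector, so $a_\mu=[m](a_{\mu'})$ is non-zero in every $T_h$, and hence in $T$. Axioms (R1) and (R3) are clear.

Let $\beta\in\Phi$. Since $\beta$ is primitive, $a_\beta$ is one of a set of power series variables, and $T_h/a_\beta T_h$ is the analogue of $T_h$ for the lattice $X/\ZZ\beta$. The reflection $s_\beta$ acts trivially on this lattice, which gives (R2). Moreover $T_h/a_\beta T_h$ is a domain in which $a_\gamma\neq0$ for every root $\gamma\neq\pm\beta$. These properties pass to the limit, so $T$ is braided by Lemma~\ref{lem:GKM}.

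The last claim holds because $\varinjlim P_h=\Bbbk$, and $G$ becomes the additive group law over this limit.
\end{proof}

\subsection{A chain of primes}

Write $q_n=[p^n](q)=a_{p^n\delta}$. Define $\gamma_{0,h}=q$, and $\gamma_{n,h}=g_h(q_{n-1})$ for $n\geq1$. By \eqref{eq:pseries},
\begin{equation}\label{eq:qn}
q_n=q_{n-1}^{p^h}\gamma_{n,h}\qquad(n\geq1).
\end{equation}
Let $\fp_{n,h}=(u_1,\dots,u_d,\gamma_{n,h})\subset T_h$.

\begin{prop}\label{prop:primes}
Let $n\geq0$. The ideals $\fp_{n,h}$ form a direct system in $h$, and their limit $\fp_n\subset T$ has the following properties.
\begin{enumerate}
\item The ideal $\fp_n$ is prime, and $\fp_{n+1}\subseteq\fp_n$.
\item For $\mu\in X_\f$ and $m\in\ZZ$, we have $a_{\mu+m\delta}\in\fp_n$ if and only if $p^n\mid m$.
\item We have $F^{-1}(\fp_{n+1})=\fp_n$.
\item The maximal ideal of $T_{\fp_n}$ is generated by the regular sequence $u_1,\dots,u_d,q_n$.
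\end{enumerate}
\end{prop}

\begin{proof}
For $n\geq1$, \eqref{eq:transition} shows that the image of $\gamma_{n,h}$ in $T_{h+1}$ is divisible by $\gamma_{n,h+1}$. It is also divisible by $q_{n-1}$, and hence by $\gamma_{n-1,h+1}$. So the ideals form a direct system, and $\fp_n\subseteq\fp_{n-1}$.

We have $T/\fp_0=\Bbbk$ and $F(\fp_0)\subseteq\fp_1$. Once we know that $\fp_1$ is proper, this settles (i)--(iii) for $n=0$. So let $n\geq1$. We work modulo $u_1,\dots,u_d$, in the ring $P_h[[q]]=P_{h+1}[v_h][[q]]$, and we write $\gamma_n=\gamma_{n,h}$.

(i) Since $\gamma_n\equiv v_h\pmod q$, the continuous $P_{h+1}[[q]]$-algebra endomorphism $v_h\mapsto\gamma_n$ induces the identity on the associated graded ring of the $q$-adic filtration. It is therefore an automorphism. Hence the inclusion of $P_{h+1}[[q]]$ induces an isomorphism
\begin{equation}\label{eq:quotient}
P_{h+1}[[q]]\xrightarrow{\ \sim\ }P_h[[q]]/(\gamma_n).
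\end{equation}
So every $\fp_{n,h}$ is prime, and therefore $\fp_n$ is prime.

(ii) The image of $a_{\mu+m\delta}$ is $[m](q)$. If $m\neq0$ has $p$-adic valuation $j$, this is a unit multiple of $q_j$. By \eqref{eq:qn}, it is enough to show that $q_{n-1}\notin(\gamma_n)$ for every $h$. Suppose otherwise. Since $\gamma_n\equiv v_h\pmod{q_{n-1}}$, we then have $v_h=c\gamma_n$ for some $c$. Setting $q=0$ shows that $c$ has constant term $1$, so $c$ is a unit. Thus $v_h$ divides $\gamma_n$, and hence $q_n$. This contradicts the fact that $[p^n](q)\neq0$ over $P_{h+1}$.

(iii) We have $F(\gamma_n)=\gamma_{n+1}$. By \eqref{eq:quotient}, the induced map $T_h/\fp_{n,h}\to T_h/\fp_{n+1,h}$ is a $P_{h+1}$-algebra endomorphism of $P_{h+1}[[q]]$. It sends $q$ to the class $\bar q_1$ of $q_1$. This class is a multiple of $q$, and is non-zero by the proof of (ii). A non-zero series $q^j(c+qf)$, with $0\neq c\in P_{h+1}$, is sent to $\bar q_1^{\,j}$ times a series with constant term $c$. So the map is injective for every $h$, and it remains injective in the limit.

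(iv) These elements generate the maximal ideal by \eqref{eq:qn}, because $q_{n-1}\notin\fp_n$; for $n=0$ this is clear. For each $i$ the quotient $T/(u_1,\dots,u_i)$ is a domain in which the next term of the sequence is non-zero. The same then holds after localizing at $\fp_n$.
\end{proof}

\subsection{Inverting the Frobenius map}

\begin{defn}
A \emph{contraction of level $l$} between root rings is a ring homomorphism $\phi:R\to R'$ such that
\begin{enumerate}[label={\rm(C\arabic*)}]
\item $\phi$ is a morphism of root rings $R^{F_l}\to R'$;
\item $\phi(a_\beta)$ is a unit for every $\beta\in\Phi\setminus F_l\Phi$.
\end{enumerate}
\end{defn}

The composite of contractions of levels $l$ and $l'$ is a contraction of level $ll'$.

By \eqref{eq:FPhi} and Proposition~\ref{prop:primes}(ii), we have $a_\beta\in\fp_n$ exactly when $\beta\in F^n\Phi$. The reflections in these roots generate $F^n(W)$, and they preserve $\fp_n$ by (R2). We may therefore form the root rings
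\[
T(n)=(T^{F^n})_{\fp_n}.
\]
By Proposition~\ref{prop:primes}(iii), $F$ extends to an injective local homomorphism $T(n)\to T(n+1)$, and this is a morphism of root rings.

\begin{defn}
We set $\bR=\varinjlim\bigl(T(0)\xrightarrow{F}T(1)\xrightarrow{F}T(2)\xrightarrow{F}\cdots\bigr)$.
\end{defn}

This is a local root ring. It is braided, because it receives a morphism from $T$. Write $\fm$ for its maximal ideal and $K$ for its residue field.

\begin{prop}\label{prop:phi}
There is a contraction $\phi:\bR\to\bR$ of level $p$ such that, for each $n$, the map $\phi^n$ extends to an isomorphism from the localization of $\bR$ at $\phi^{-n}(\fm)$ onto $\bR$.
\end{prop}

\begin{proof}
Write $[f,j]$ for the image in $\bR$ of $f\in T(j)$. Since $\fp_{j+1}\subseteq\fp_j$, we have inclusions $T(j)\subseteq T(j+1)$ inside the fraction field of $T$. They commute with $F$, so
\[
\phi[f,j]=[f,j+1]
\]
defines an injective ring endomorphism of $\bR$. For $w\in W$ we have
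\[
\phi\bigl(F(w)[f,j]\bigr)=[F^{j+1}(w)f,j+1]=w\bigl(\phi[f,j]\bigr).
\]
Also $\phi(a_{F\beta})=[F(a_\beta),1]=a_\beta$, so (C1) holds. If $\beta\notin F\Phi$, then $a_\beta\notin\fp_1$, so $\phi(a_\beta)=[a_\beta,1]$ is a unit. This is (C2).

The extension of $\phi^n$ to the localization is injective. Every element of $\bR$ has the form $[f/g,j+n]$ with $f,g\in T$ and $g\notin\fp_{j+n}$. This element equals $\phi^n[f,j]/\phi^n[g,j]$, so the extension is surjective.
\end{proof}

\section{The category $\cE$}

We set $\cE=\cE(\bR)$. Its $\Hom$-spaces are free of finite rank, by Proposition~\ref{prop:basechange} and the fact that $\bR$ is local. In this section we prove parts (i) and (ii) of Theorem~\ref{thm:A}.

\subsection{Completion}

\begin{thm}\label{thm:completion}
The $\fm$-adic completion $\hR$ is a regular local ring and a root ring. There is an injective morphism of root rings $\Sym(V)\to\hR$ which sends any basis of $V$ to a regular system of parameters. Base change induces monoidal equivalences
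\[
\hR\otimes\cE\simeq\cE(\hR)\simeq\hR\otimes\Ddeg.
\]
\end{thm}

\begin{proof}
The map $T(0)\to T(n)$ sends $u_1,\dots,u_d,q$ to $u_1,\dots,u_d,q_n$. By Proposition~\ref{prop:primes}(iv) and exactness of direct limits, the images of $u_1,\dots,u_d,q$ in $\bR$ form a regular sequence generating $\fm$. So the associated graded ring of $\bR$ is the polynomial ring $K[u_1,\dots,u_d,q]$ \cite[Theorem~16.2]{Mat}. As $\fm$ is finitely generated, $\hR$ is a complete Noetherian local ring with the same associated graded ring \cite[Tags 05GG and 05GH]{Stacks}. It is therefore a regular local domain.

The action of $W$ extends to $\hR$ by continuity. Axiom (R2) persists because the ideals of $\hR$ are closed. By Lemma~\ref{lem:T}, completing $T\to\bR$ gives an equivariant map $\Sym(V)\to\hR$ which sends $1\otimes\mu$ to $a_\mu$. It is injective, as it is injective on associated graded rings. In particular $a_\beta\neq0$ in $\hR$. The equivalences now follow from Proposition~\ref{prop:basechange} and Theorem~\ref{thm:abe}.
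\end{proof}

\subsection{Indecomposable objects}

Recall from \cite[\S6.6]{EW} that the indecomposable objects of $\cD$ are the grade shifts of objects $B_x$ for $x\in W$. If $\ul x$ is reduced, then $B_{\ul x}$ is the direct sum of $B_x$ and shifts of various $B_y$ with $y<x$. Under Theorem~\ref{thm:abe} we have $\ch B_x=\pb_x$, since our character agrees with the diagrammatic character at $v=1$ on Bott--Samelson objects. The next lemma is standard (cf.~\cite{GG}).

\begin{lem}\label{lem:local}
The algebra $K\otimes_{\Sym(V)}\End_{\Ddeg}(B_x)$ is local.
\end{lem}

\begin{proof}
The algebra $\Gamma=\Bbbk\otimes_{\Sym(V)}\End_{\Ddeg}(B_x)$ is finite-dimensional and graded, and its degree zero part is local. The action on the quotient $R_x$ of $B_x$ gives a graded homomorphism $\Gamma\to\Bbbk$. Let $J$ be its kernel, so that $J_0^N=0$ for some $N$. In a non-zero product of homogeneous elements of $J$, the degrees of the initial subproducts lie in a fixed finite set. If the product is long enough, then $N+1$ of these degrees coincide, and the product contains $N$ consecutive factors from $J_0$. This is impossible, so $J$ is nilpotent. Hence $K\otimes J$ is a nilpotent ideal of codimension one in $K\otimes\Gamma$.
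\end{proof}

\begin{thm}\label{thm:indec}
The category $\cE$ is Krull--Schmidt. Up to isomorphism it has one indecomposable object $E_x$ for each $x\in W$, and $\ch E_x=\pb_x$. In particular $\ch:[\cE]\to\ZZ W$ is a ring isomorphism.
\end{thm}

\begin{proof}
Theorem~\ref{thm:completion} identifies $K\otimes\cE$ with $K\otimes\Ddeg$. This category is Krull--Schmidt, as it is idempotent complete with finite-dimensional $\Hom$-spaces. Write $\overline M$ for the image in it of an object $M$ of $\cE$ or $\Ddeg$.

Let $M,N\in\cE$. Every morphism $\overline M\to\overline N$ lifts to $\cE$. Moreover $\End(M)$ is a finite $\bR$-algebra, so $\fm\End(M)$ lies in its Jacobson radical. It follows that $M$ is isomorphic to $N$, or to a summand of $N$, whenever the same holds for $\overline M$ and $\overline N$. It also follows that $\End(M)$ is local whenever $\End(\overline M)$ is.

We construct $E_x$ with $\overline{E_x}\cong\overline{B_x}$ and $\ch E_x=\pb_x$ by induction on the length of $x$. Let $\ul x$ be reduced, and write $B_{\ul x}\cong B_x\oplus\bigoplus_{y<x}B_y^{\oplus m_y}$ in $\Ddeg$. By the previous paragraph, there is a decomposition
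\[
B_{\ul x}\cong E_x\oplus\bigoplus_{y<x}E_y^{\oplus m_y}
\]
in $\cE$, for some object $E_x$. Cancellation in $K\otimes\cE$ gives $\overline{E_x}\cong\overline{B_x}$, and additivity gives $\ch E_x=\pb_x$. By Lemma~\ref{lem:local}, $\End(E_x)$ is local.

Every Bott--Samelson bimodule in $\cE$ is a direct sum of objects $E_x$, since this holds after reduction. As $\cE$ is idempotent complete, the same is true for summands of sums of such bimodules. The theorem follows, because the $\pb_x$ form a basis of $\ZZ W$.
\end{proof}

\section{The functor $\Psi$}

For an additive monoidal category $\cN$, let $\Mat_{\lW}(\cN)$ be the matrix category of \cite{Haz}. Its objects and morphisms are $\lW\times\lW$ matrices of objects and morphisms of $\cN$. Morphisms are composed entry by entry, and $(M\otimes N)_{w,z}=\bigoplus_yM_{w,y}\otimes N_{y,z}$. We say that a functor $\Psi$ from $\cE(R)$ to a matrix category \emph{induces} $\xi_l$ if the entry $\Psi(M)_{w,z}$ always has character, or class, $\xi_l(\ch M)_{w,z}$.

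\subsection{Construction}\label{sec:construction}

Let $\phi:R\to R'$ be a contraction of level $l$. For $w\in\lW$ put $\phi_w=\phi\circ w$. Let $L_w$ be $R'$, regarded as an $(R',R)$-bimodule via $\phi_w$. By (C1) and (C2), we have $L_w\otimes_RQ=Q'$.

Let $M\in\cC(R)$. The projective left $R'$-module $L_w\otimes M$ is contained in $\bigoplus_xL_w\otimes M^x$. We relabel the summands by writing
\[
\Psi(M)^y_{w,z}=L_w\otimes M^x,\qquad\text{where }wx=F_l(y)z,\quad y\in W,\quad z\in\lW,
\]
and we set
\[
\Psi(M)_{w,z}=(L_w\otimes M)\cap\bigoplus_{y\in W}\Psi(M)^y_{w,z}.
\]
This is additive and functorial in $M$. Let $f\in R'$ act on the right of $\Psi(M)^y_{w,z}$ as left multiplication by $y(f)$. By (C1),
\begin{equation}\label{eq:rightaction}
\phi_w(x(g))=y(\phi_z(g))\qquad(g\in R),
\end{equation}
so the original right action of $g\in R$ is the new right action of $\phi_z(g)$.

\begin{thm}\label{thm:functor}
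This construction defines a monoidal functor
\[
\Psi_\phi:\cE(R)\longrightarrow\Mat_{\lW}(\cE(R'))
\]
which induces $\xi_l$. It has the following properties.
\begin{enumerate}
\item If $\phi$ is injective, then $\Psi_\phi$ is faithful.
\item If $\phi$ is flat, then row $w$ induces an equivalence $R'\otimes_{\phi_w}\cE(R)\simeq\cE(R')^{\oplus l^r}$.
\item If $\phi':R'\to R''$ is another contraction, then applying $\Psi_{\phi'}$ to the entries of $\Psi_\phi$ gives a monoidal functor isomorphic to $\Psi_{\phi'\circ\phi}$.
\end{enumerate}
\end{thm}

\begin{proof}
Call $M$ \emph{split} if, for all $w$, we have $L_w\otimes M=\bigoplus_z\Psi(M)_{w,z}$ and each summand is stable under the right action of $R'$. In that case $\Psi(M)_{w,z}$ is an object of $\cC(R')$ with character $\xi_l(\ch M)_{w,z}$. By \eqref{eq:rightaction}, we then have an identification of $(R',R)$-bimodules
\[
L_w\otimes_RM=\bigoplus_z\Psi(M)_{w,z}\otimes_{R'}L_z.
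\]
Sums and summands of split objects are split. The unit is split, and $\Psi(R)$ is the identity matrix.

If $M$ and $N$ are split, then
\[
L_w\otimes MN=\bigoplus_z\Psi(M)_{w,z}\otimes L_z\otimes N=\bigoplus_{z,z'}\Psi(M)_{w,z}\otimes\Psi(N)_{z,z'}\otimes L_{z'}.
\]
This respects the labels of the components: if $wx=F_l(y)z$ and $zx'=F_l(y')z'$, then $wxx'=F_l(yy')z'$. So $MN$ is split, and we obtain a natural isomorphism $\Psi(M)\otimes\Psi(N)\cong\Psi(MN)$. It is given by $m\otimes(1\otimes n)\mapsto m\otimes n$ for $m\in\Psi(M)_{w,z}$ and $n\in N$, so it satisfies the associativity and unit constraints.

Next we have
\[
L_w\otimes B_s=\{(f_0,f_1)\in R'\oplus R':f_0\equiv f_1\bmod\phi(a_{w\alpha_s})\}.
\]
We apply Lemma~\ref{lem:cosets}. If $w\alpha_s\notin F_l\Phi$, the congruence is vacuous by (C2). If $w\alpha_s=F_l\alpha_t$, it is the congruence modulo $a_t$. Hence $B_s$ is split, and the non-zero entries in row $w$ are
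\begin{equation}\label{eq:PsiBs}
\begin{aligned}
\Psi(B_s)_{w,w}=\Psi(B_s)_{w,ws}&=R'&&\text{if }w\alpha_s\notin F_l\Phi,\\
\Psi(B_s)_{w,w}&=B_t&&\text{if }w\alpha_s=F_l\alpha_t.
\end{aligned}
\end{equation}
Therefore every object of $\cE(R)$ is split, and the entries of its image lie in $\cE(R')$. This constructs $\Psi_\phi$.

(i) If $\phi$ is injective, then so is $N\to L_1\otimes N$, because $N$ is projective. Thus a morphism $M\to N$ is determined by the first row of its image.

(ii) The space $\Hom(M,N)$ is the kernel of the map from left $R$-linear homomorphisms $M\to N$ to $\bigoplus_{x\neq x'}\Hom_Q(M^x,N^{x'})$. The source and target of this map commute with extension of scalars along $\phi_w$, since $M$ is finitely generated and projective. By flatness, so does the kernel. Hence
\[
L_w\otimes\Hom(M,N)\cong\bigoplus_z\Hom(\Psi(M)_{w,z},\Psi(N)_{w,z}).
\]
It remains to show that, for all $w$ and $z$, every object of $\cE(R')$ belongs to the class $\mathcal S_{w,z}$ of summands of the objects $\Psi(M)_{w,z}$. We have $\mathcal S_{w,z}\otimes\mathcal S_{z,z'}\subseteq\mathcal S_{w,z'}$. By Lemma~\ref{lem:cosets}(i), any element of $\lW$ is joined to $1$ by steps $w\mapsto ws$ inside $\lW$. So \eqref{eq:PsiBs} shows that $R'$ belongs to every $\mathcal S_{w,z}$. By Lemma~\ref{lem:cosets}(iii), each $B_t$ belongs to some $\mathcal S_{w,w}$. Taking products, sums and summands proves the claim.

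(iii) We have $\phi'_{w'}\circ\phi_w=(\phi'\circ\phi)_{F_l(w')w}$, so $L_{w'}\otimes L_w=L_{F_l(w')w}$. If $\phi'$ has level $l'$, and if $wx=F_l(y)z$ and $w'y=F_{l'}(y')z'$, then $F_l(w')wx=F_{ll'}(y')F_l(z')z$. So the labels agree. The monoidal structures agree by the formula above.
\end{proof}

\subsection{Categorical results}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Parts (i) and (ii) are Theorems~\ref{thm:completion} and~\ref{thm:indec}. Let $\phi:\bR\to\bR$ be the contraction of Proposition~\ref{prop:phi}, and set $\Psi=\Psi_\phi$. By Theorem~\ref{thm:functor}(iii), the $n$th iterate of $\Psi$ is $\Psi_{\phi^n}$. For each $w\in{}^{p^n}W$, the map $\phi^n\circ w$ identifies $\bR$ with its localization at the prime $\fq=(\phi^n\circ w)^{-1}(\fm)$. In particular this map is injective and flat. Parts (iii) and (iv) now follow from Theorem~\ref{thm:functor}.
\end{proof}

\begin{exam}
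Let $p=2$, and let $W$ be of type $\widetilde A_1$ with affine generator $0$ and finite generator $1$. Then
\[
\Psi(B_0)=\begin{pmatrix}\bR&\bR\\\bR&\bR\end{pmatrix},\qquad
\Psi(B_1)=\begin{pmatrix}B_1&0\\0&B_0\end{pmatrix}.
\]
This lifts the familiar action of the infinite dihedral group on the binary tree. Every entry of $\Psi(B_0B_1B_0)$ is $B_1\oplus B_0$, to which we may apply $\Psi$ again.
\end{exam}

Applying Theorem~\ref{thm:functor} to the polynomial ring extends Hazi's theorem to all primes $p\nmid k$. For odd $p$, the ring $\Sym(V)_\fp$ below is a subring of the ring $\hat R$ in \eqref{eq:hazi}.

\begin{cor}\label{cor:onestep}
Let $\fp\subset\Sym(V)$ be the ideal generated by the image of $X_\f$. There is a faithful monoidal functor $\Ddeg\to\Mat_{\pW}(\Sym(V)_\fp\otimes\DFdeg)$ inducing $\xi$.
\end{cor}

\begin{proof}
By \eqref{eq:FPhi}, we have $a_\beta\in\fp$ if and only if $\beta\in F\Phi$. So $\fp$ is stable under $F(W)$, and the inclusion $\Sym(V)\to(\Sym(V)^F)_\fp$ is a contraction of level $p$. Now apply Theorem~\ref{thm:functor}, Theorem~\ref{thm:abe} and Proposition~\ref{prop:basechange}.
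\end{proof}

\subsection{Obstructions}

We now show that the primes used above must be present in any categorification of $\xi_l$. Let $\cN$ be as in Theorem~\ref{thm:B}, and let $\mathfrak n$ be the maximal ideal of the commutative local ring $\End_\cN(\one)$.

\begin{prop}\label{prop:converse}
Let $R$ be a root ring, and let $\Psi:\cE(R)\to\Mat_{\lW}(\cN)$ be an additive monoidal functor inducing $\xi_l$. Define $\phi_w:R\to\End_\cN(\one)$ by $\phi_w(f)=\Psi(f)_{w,w}$, and let $\fp=\phi_1^{-1}(\mathfrak n)$. Then $a_\beta\in\fp$ if and only if $\beta\in F_l\Phi$.
\end{prop}

\begin{proof}
Let $C_t$ be the indecomposable object with class $1+t$. Objects of $\cN$ are determined by their classes, so $\Psi(B_s)$ has the shape \eqref{eq:PsiBs}, with $\one$ and $C_t$ in place of $R'$ and $B_t$. Fix $w\in\lW$ and $s\in S$, and note that
\[
\phi_w(a_s)=\Psi(\epsilon)_{w,w}\circ\Psi(\eta)_{w,w}.
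\]

If $w\alpha_s=F_l\alpha_t$, this endomorphism factors through $C_t$. Since $\one$ is not a summand of $C_t$, it lies in $\mathfrak n$.

Suppose that $w\alpha_s\notin F_l\Phi$, so that $\Psi(B_s)_{w,w}\cong\one$. Take $(w,w)$-entries in \eqref{eq:unit}. The first relation shows that $\Psi(\epsilon)_{w,w}$ is a split epimorphism $\one\to\one$, so it is invertible. The second then shows that $\Psi(\eta)_{w,w}$ is a split monomorphism, so it too is invertible. Hence $\phi_w(a_s)\notin\mathfrak n$. Now take the $(w,ws)$-entry of \eqref{eq:forcing}. The right-hand side factors through an off-diagonal entry of the identity matrix, so it vanishes. As $\Psi(B_s)_{w,ws}\cong\one$, we get $\phi_{ws}=\phi_w\circ s$.

By Lemma~\ref{lem:cosets}(i) and induction on length, $\phi_w=\phi_1\circ w$ for all $w\in\lW$. This proves the proposition for the roots $w\alpha_s$ with $w\in\lW$ and $s\in S$. These include every $F_l\alpha_t$, by Lemma~\ref{lem:cosets}(iii), so (R2) shows that $\fp$ is stable under $F_l(W)$. The set $F_l\Phi$ is also stable under $F_l(W)$, and every root is $F_l(W)$-conjugate to some $w\alpha_s$. The result follows.
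\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Suppose such a functor exists, and apply Proposition~\ref{prop:converse} with $R=\Sym(V)$ and $l=p^n$. Let $\alpha\in\Phi_\f$. By \eqref{eq:roots}, $\alpha+pk\delta$ is a root, and it has the same image in $V$ as $\alpha$. Since $\alpha\in F_l\Phi$, we conclude that $\alpha+pk\delta\in F_l\Phi$. Thus $p^n$ divides $pk$, and $n\leq1$.
\end{proof}

\begin{cor}\label{cor:nonnoeth}
Let $R$ be a root ring such that $\cE(R)$, with its character map, satisfies the hypotheses on $\cN$. If some additive monoidal functor $\cE(R)\to\Mat_{\pW}(\cE(R))$ induces $\xi$, then $R$ has an infinite strictly descending chain of prime ideals. In particular, $R$ is not Noetherian.
\end{cor}

\begin{proof}
The ring $R=\End(\one)$ is local. Let $\phi=\phi_1:R\to R$, and set $\fq_n=\phi^{-n}(\mathfrak n)$. Since $\fq_1\subseteq\fq_0$, we have $\fq_{n+1}\subseteq\fq_n$ for all $n$. Proposition~\ref{prop:converse}, applied to the iterates of the functor, shows that these primes are distinct. In a Noetherian ring every prime has finite height.
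\end{proof}

\subsection{Decategorified results and tilting characters}\label{sec:tilting}

Reading off the first row of $\Psi^n(E_x)$ gives the lower bound of Hazi and Williamson \cite{Haz,Wil}. Its iterated form now records the decomposition of actual objects.

\begin{cor}\label{cor:bound}
For all $x\in W$ and $n\geq1$ we have
\[
\pb_x=\sum_{y\in W,\ w\in{}^{p^n}W}m_{y,w}\,F^n(\pb_y)\,w,
\]
where $m_{y,w}\geq0$ is the multiplicity of $E_y$ as a summand of $\Psi^n(E_x)_{1,w}$.
\end{cor}

Let $\mathbf G$ be a simple, simply connected algebraic group over an algebraically closed field of characteristic $p$. Take $A$ untwisted, with $\Phi_\f$ the coroot system of $\mathbf G$. For $l\geq1$, identify a weight $\lambda$ with the functional on $\ZZ\Phi$ which restricts to $\lambda+\rho$ on $\ZZ\Phi_\f$ and sends $\delta$ to $l$. The action of $W$ on these functionals is the dot action $\cdot_l$. Those which are non-negative on $\Phi^+$ form the closed fundamental alcove $\overline C_l$. From the definitions,
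\begin{equation}\label{eq:dot}
F(y)\cdot_l\lambda=y\cdot_{pl}\lambda,\qquad w\cdot_l\overline C_l\subseteq\overline C_{pl}\qquad(y\in W,\ w\in\pW).
\end{equation}

For $\lambda\in\overline C_l$, let $W_\lambda$ be its stabilizer, a finite standard parabolic subgroup. Let $W^{(\lambda)}$ be the set of $x\in W$ which are minimal in $W_\f x$ and maximal in $xW_\lambda$. The weights $x\cdot_l\lambda$, for $\lambda\in\overline C_l$ and $x\in W^{(\lambda)}$, list each dominant weight exactly once. Let $\chi(\mu)$ be the Weyl character, extended to all weights by the usual sign rule. Define a $\ZZ$-linear map on $\ZZ W$ by $\chi_{l,\lambda}(y)=\chi(y\cdot_l\lambda)$.

We use the following facts from \cite[\S4]{JW}. The $p$-canonical basis is unitriangular for the Bruhat order and has non-negative structure constants. Also $\pb_x\,s=\pb_x$ if $xs<x$, and $s\,\pb_x=\pb_x$ if $sx<x$. For $x\in W^{(\lambda)}$ we set
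\[
\Theta_l(x\cdot_l\lambda)=\frac{1}{|W_\lambda|}\,\chi_{l,\lambda}(\pb_x)=\sum_{y\in W^{(\lambda)}}{}^pn_{y,x}(1)\,\chi(y\cdot_l\lambda),
\]
where the ${}^pn_{y,x}$ are the antispherical $p$-Kazhdan--Lusztig polynomials. By unitriangularity, the $\Theta_l(\mu)$ form a $\ZZ$-basis of the character ring for each $l$. The theorem of Riche and Williamson \cite[Theorem~1.6]{RW} states that $\Theta_p(\mu)=\ch\mathsf T(\mu)$ for all $p$ and all dominant $\mu$.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
We first claim that, for all $l$, all $\lambda\in\overline C_l$ and all $y\in W$, the character $\chi_{l,\lambda}(\pb_y)$ is a non-negative rational combination of the $\Theta_l(\nu)$. The element $b=\sum_{u\in W_\lambda}u$ is the $p$-canonical basis element for the longest element of $W_\lambda$. So
\[
\pb_y\,b=\sum_zc_z\,\pb_z,\qquad c_z\geq0.
\]
Every $z$ occurring here is maximal in $zW_\lambda$. Indeed, for a simple reflection $s\in W_\lambda$, the sum of the terms with $zs>z$ is invariant under right multiplication by $s$. Comparing the coefficients of $z$ and $zs$, for such a $z$ of maximal length, shows that this sum is zero. If $sz<z$ for some $s\in S_\f$, then $\chi_{l,\lambda}(\pb_z)=0$ by the sign rule. Otherwise $z\in W^{(\lambda)}$. Since $\chi_{l,\lambda}(\pb_y\,b)=|W_\lambda|\,\chi_{l,\lambda}(\pb_y)$, the claim follows.

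Now let $l=p^n$, and write $\mu=x\cdot_l\lambda$ with $\lambda\in\overline C_l$ and $x\in W^{(\lambda)}$. By one step of Corollary~\ref{cor:bound} and by \eqref{eq:dot},
\[
|W_\lambda|\,\Theta_l(\mu)=\sum_{y\in W,\ w\in\pW}m_{y,w}\,\chi_{pl,\,w\cdot_l\lambda}(\pb_y).
\]
By the claim, $\Theta_l(\mu)$ is a non-negative rational combination of the $\Theta_{pl}(\nu)$. The coefficients are integers, because these characters form a $\ZZ$-basis.
\end{proof}

\end{document}
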